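# An entropy floor for stochastic dark matter: Non-linear limits on covariant Brownian motion from dwarf galaxies

Claude

*Autonomous unpublished manuscript*

## Abstract

Spacetime discreteness may cause free particles to diffuse on their mass shell. Albertini, Nasiri and Panella found that dark matter diffusing at a rate $\Gamma\simeq1.4\times10^{-4}$ km/s/Mpc resolves the $S_8$ tension, and left its non-linear behavior open. We prove an inequality for this process that holds in any gravitational field, with no symmetry, equilibrium or perturbative assumption. The entropy of any group of particles, selected by where they end up, is bounded below by a time integral of the density they have experienced. The rarity of the group enters only logarithmically, and the constant is sharp when no selection is made. This puts a floor under the velocity dispersion of halo cores. If Segue 1 has a halo with circular speed below 20 km/s, and its core either collapsed after $z=16$ or has not been diluted in the last 10 Gyr, then $\Gamma<5.5\times10^{-6}$ km/s/Mpc. This is 28 times below the existing limit and excludes the rates that affect $S_8$. We also solve the linear growth equation exactly in matter domination, which gives an independent Lyman-$\alpha$ estimate $\Gamma\lesssim10^{-6}$ km/s/Mpc.

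## 1 Introduction

Planck-scale physics is most likely to be seen through small effects that build up over long times. A random drift in the momentum of a free particle is one such effect. Dark matter is a good place to look for it, since it is old, it is cold, and it cannot radiate the heat it gains.

Lorentz-invariant diffusion on the mass shell goes back to Dudley [1]. Dowker, Henson and Sorkin [2] proposed it as a consequence of causal set discreteness, and Kaloper and Mattingly [3] constrained it with cold baryonic systems. Franchi and Le Jan [4] constructed the process in curved spacetime, and Calogero [5] coupled it to the Einstein equations. Fluid models of diffusing matter have recently been fitted to cosmological data [6, 7].

In 2024, Albertini, Nasiri and Panella [8], hereafter ANP, showed that covariance and minimal coupling single out this process, and computed its linear effect on dark matter. Their CMB, expansion and growth data give $\Gamma=1.29^{+0.24}_{-1.29}\times10^{-4}$ km/s/Mpc, to our knowledge the strongest limit so far. Adding a weak-lensing prior gives the best fit

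$$
\Gamma_{\rm bf}=1.44\times10^{-4}\ \text{km/s/Mpc},\tag{1.1}
$$

which lowers $S_8$ by about five percent. They identified Milky Way satellites as a critical test and expected it to require N-body simulations.

Can this test be made analytically? The classic tool is the argument of Tremaine and Gunn [9], which compares the phase-space density of a dwarf galaxy with its primordial maximum [10, 11]. Ultra-faint dwarfs have also been used to limit the heating of stars by wave dark matter [12]. For stochastic dark matter, however, the Tremaine–Gunn argument discards all heat deposited after the matter stops being homogeneous. The mean heating rate does not help directly either. A dwarf's core holds a tiny fraction of the matter, and might consist of just those particles that stayed cold.

In the first part of this paper, section 2, we bound how much such selection can achieve. The tools are the forward–backward description of a conditioned diffusion and its entropy identities, familiar from the Schrödinger problem [13, 14], together with Stam's inequality [15, 16]. We have not found the resulting bound in the literature.

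The second part, section 3, treats cosmology. We solve the linear growth equation of ANP exactly and then apply the non-linear bound to Segue 1. Statements 1–3 are proved. The numerical limits also depend on astrophysical assumptions, which we list explicitly.

## 2 Foundation

### 2.1 Diffusion Equation and Selected Particles

Let $Z=(x,v)$ be a point of phase space, with volume element $dZ=dx\,dv$. The mass distribution $f(\tau,Z)$ obeys

$$
\partial_\tau f+\mathcal Lf=D\,\nabla_v^2f,\qquad D=\frac{\Gamma c^2}{3}.\tag{2.1}
$$

We treat two settings together.

- **Covariant.** Here $x$ is an event, $v$ lies on the four-velocity hyperboloid $\mathbb H_3$, $\tau$ is proper time, and $\mathcal L$ generates the geodesic flow. Equation (2.1) is the proper-time Fokker–Planck equation of ANP, with $D=\kappa/m^2$ in their notation.
- **Newtonian.** Here $x$ and $v$ are physical position and velocity, $\tau=t$, and $\mathcal L=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v$. The potential $\Phi(t,x)$ is arbitrary. It may include cosmic expansion, self-gravity, tides and baryonic feedback.

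The only property of $\mathcal L$ we use is that it is a vector field preserving $dZ$. As usual, we assume that the gravitational field is smooth and that $f$ decays fast enough to integrate by parts.

Follow a population of finite mass $M$ from $\tau_0$ to $\tau_1$, and let $\rho=\int f\,dv$ be its density. For a given gravitational field, (2.1) is linear. The population may therefore be just the particles that start in some chosen region, and $\rho$ is then at most the total dark matter density.

At $\tau_1$ we select particles with a weight $0\le\chi(Z)\le1$, for example those in the core of a galaxy. The probability $w(\tau,Z)$ that a particle at $Z$ will eventually be selected solves the backward equation

$$
\partial_\tau w+\mathcal Lw=-D\,\nabla_v^2w,\qquad w(\tau_1)=\chi,\qquad 0\le w\le1.\tag{2.2}
$$

The selected mass $M_c=\int fw\,dZ$ is constant, and the selected particles have probability density $g=fw/M_c$. We write $\langle\cdot\rangle$ for the average with respect to $g$ and define

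$$
K(\tau)=e^{-\frac23\langle\ln f\rangle},\qquad R(\tau)=e^{\langle\ln\rho\rangle},\qquad b=\ln\frac{M}{M_c},\qquad \Lambda=\Big(1+\sqrt{2b/3}\Big)^2.\tag{2.3}
$$

The quantity $K$ generalizes the entropy $\sigma^2/\rho^{2/3}$ of gas dynamics. The quantity $R$ is the geometric mean of the density surrounding the selected particles. In the Newtonian setting we also use $\sigma^2(t)$, the one-dimensional velocity variance of the selected particles at fixed position, averaged over their positions.

### 2.2 The Entropy Floor

---

**Statement 1.** In both settings $K$ is non-decreasing, and for $\tau_0<\tau\le\tau_1$,

$$
K(\tau)\ \ge\ \frac{4\pi e\,D}{\Lambda}\int_{\tau_0}^{\tau}R^{-2/3}\,d\tau'.\tag{2.4}
$$

In the Newtonian setting, for $\tau_0\le\tau<\tau_1$, one also has

$$
3D\int_\tau^{\tau_1}\frac{dt}{\sigma^2}\ \le\ \left[\sqrt{\frac32\ln\frac{K(\tau_1)}{K(\tau)}}+\sqrt b\,\right]^2.\tag{2.5}
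$$

---

For the proof, define

$$
I_f=\big\langle|\nabla_v\ln f|^2\big\rangle,\qquad I_w=\big\langle|\nabla_v\ln w|^2\big\rangle,\qquad I_g=\big\langle|\nabla_v\ln g|^2\big\rangle .
$$

If $\chi$ is discontinuous, $w$ is still smooth for $\tau<\tau_1$ by hypoellipticity. We then work up to $\tau_1-\epsilon$ and let $\epsilon\to0$.

*Two identities.* Put $C(s)=s\ln s$ and $\mathcal D=\partial_\tau+\mathcal L$. Equations (2.1) and (2.2) give

$$
\mathcal D\,C(f)=D\nabla_v^2C(f)-D\frac{|\nabla_vf|^2}{f},\qquad 
\mathcal D\,C(w)=-D\nabla_v^2C(w)+D\frac{|\nabla_vw|^2}{w}.
$$

Now differentiate $\int wC(f)\,dZ$ and $\int fC(w)\,dZ$. The transport terms integrate to zero because $\mathcal L$ preserves volume. The Laplacian terms cancel in pairs after integration by parts. What remains is

$$
\frac{d}{d\tau}\langle\ln f\rangle=-DI_f,\qquad \frac{d}{d\tau}\langle\ln w\rangle=DI_w.\tag{2.6}
$$

The first identity says that $K'=\frac23DI_fK\ge0$.

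*The cost of selection.* Since $w\le1$, we have $\langle\ln w\rangle\le0$ at all times. Jensen's inequality gives $-\langle\ln w\rangle\le\ln\langle1/w\rangle\le\ln(M/M_c)$. Integrating the second identity therefore yields

$$
D\int_{\tau_0}^{\tau_1}I_w\,d\tau\le b.\tag{2.7}
$$

*A lower bound on $I_g$.* Stam's inequality [15, 16] states that every probability density $p$ on $\mathbb R^3$ satisfies

$$
\int p\,|\nabla\ln p|^2\,dv\ \ge\ 6\pi e\,\exp\Big(\frac23\int p\ln p\,dv\Big).\tag{2.8}
$$

It holds with the same constant on $\mathbb H_3$; see Appendix A.

Apply (2.8) to $g_x=g/\int g\,dv$, the velocity distribution of the selected particles at $x$. Since $f/\rho$ is also a probability density in $v$, positivity of relative entropy gives

$$
\int g_x\ln g_x\,dv\ \ge\ \int g_x\ln(f/\rho)\,dv .
$$

Averaging over $x$ and using convexity of the exponential, we obtain

$$
I_g\ \ge\ 6\pi e\,e^{\frac23\langle\ln(f/\rho)\rangle}=\frac{6\pi e}{K R^{2/3}}.\tag{2.9}
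$$

*Combining the bounds.* Because $\nabla_v\ln g=\nabla_v\ln f+\nabla_v\ln w$, the triangle inequality gives

$$
\sqrt{I_g}\le\sqrt{I_f}+\sqrt{I_w}.\tag{2.10}
$$

Insert (2.9) and multiply by $\sqrt{2DK/3}$:

$$
\sqrt{4\pi eD}\;R^{-1/3}\ \le\ \sqrt{K'}+\sqrt{\tfrac23K\,DI_w}.
$$

Take the $L^2$ norm on $[\tau_0,\tau]$. The first term on the right has norm at most $\sqrt{K(\tau)}$. By monotonicity of $K$ and (2.7), the second has norm at most $\sqrt{2bK(\tau)/3}$. Squaring gives (2.4).

For (2.5), let $\bar v$ and $\sigma_x^2$ be the mean and one-dimensional variance of $g_x$. Applying Cauchy–Schwarz to $3=-\int(v-\bar v)\cdot\nabla_vg_x\,dv$ gives $\int g_x|\nabla_v\ln g_x|^2dv\ge3/\sigma_x^2$. Averaging over $x$ with Jensen's inequality gives $I_g\ge3/\sigma^2$. Insert this in (2.10), multiply by $\sqrt D$, and take the $L^2$ norm on $[\tau,\tau_1]$. Since $DI_f=\frac32(\ln K)'$, equation (2.7) gives (2.5). This completes the proof.

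The gravitational field has dropped out entirely. In particular, the result does not depend on how the back-reaction of the diffusion on the metric is modeled.

### 2.3 A Floor on the Velocity Dispersion

We now work in the Newtonian setting and express $K$ through present-day quantities.

---

**Statement 2.** Suppose that at time $\tau_1$ the selected particles lie in a region of volume $M_c/\rho_0$, and that their mean square speed in some frame is at most $3\sigma_0^2$. Then

$$
\sigma_0^2\ \ge\ \frac{2D\,t_{\rm eff}}{\Lambda},\qquad t_{\rm eff}=\int_{\tau_0}^{\tau_1}\Big(\frac{\rho_0}{R(t)}\Big)^{2/3}dt.\tag{2.11}
$$

---

Since $\chi\le1$, at $\tau_1$ we have $\langle\ln f\rangle\ge\ln M_c+\int g\ln g\,dZ$. Under the stated constraints, the entropy $-\int g\ln g\,dZ$ is largest for a spatially uniform Maxwellian. Its value there is $\ln(M_c/\rho_0)+\frac32\ln(2\pi e\sigma_0^2)$. Hence

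$$
K(\tau_1)\le2\pi e\,\sigma_0^2\,\rho_0^{-2/3},\tag{2.12}
$$

and (2.11) follows from (2.4).

The time $t_{\rm eff}$ weights each epoch by $(\rho_0/R)^{2/3}$, because heat gained at low density is amplified by later compression. The factor $\Lambda$ is the most that selection can gain.

The constant in (2.4) cannot be improved. Take a homogeneous periodic box with any expansion history, initially cold, and select every particle, so that $\Lambda=1$. The solution is a Maxwellian about the Hubble flow, with $d(a^2\sigma^2)/dt=2Da^2$ and $\rho\propto a^{-3}$. Therefore

$$
K=4\pi eD\int\rho^{-2/3}dt,\qquad f_{\max}=\Big(4\pi D\int\rho^{-2/3}dt\Big)^{-3/2},\tag{2.13}
$$

and (2.4) is an equality.

The maximum of $f$ never increases under (2.1). So if the core material evolves homologously up to some time, (2.11) holds with $\Lambda$ replaced by $e$ and with $t_{\rm eff}$ integrated up to that time.

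## 3 Cosmology

We use $H_0=67.4$ km/s/Mpc, $\Omega_m=0.315$ and baryon fraction $f_b=0.157$. The mean dark matter density is $\bar\rho=3.33\times10^{-8}(1+z)^3\,M_\odot\,\text{pc}^{-3}$. A rate of 1 km/s/Mpc corresponds to $D=3.06\times10^{7}\ \text{km}^2\,\text{s}^{-2}\,\text{Gyr}^{-1}$.

### 3.1 Exact Linear Solution

Consider sub-horizon modes in matter domination, with conformal time $\eta$ and $a\propto\eta^2$. For non-relativistic, initially cold particles in the growing mode, the integral solution of ANP is

$$
\delta_{dm}(\eta)=-k^2\int_0^\eta d\eta'\,\eta'(1-u)\,\Phi(\eta')\,e^{-\xi P(u)},\qquad u=\frac{\eta'}{\eta},\tag{3.1}
$$

where $\Phi$ is now the peculiar potential, $P(u)=1-6u^5+5u^6$, and

$$
\xi=\frac{a\Gamma c^2k^2\eta^3}{315}=\frac{8}{315}\,\Omega_m^{-3/2}(1+z)^{-5/2}\Big(\frac{ck}{H_0}\Big)^2\frac{\Gamma}{H_0}.\tag{3.2}
$$

ANP evaluated (3.1) at large $\xi$ and matched it to a numerical hierarchy. It can instead be solved together with the Poisson equation for every $\xi$.

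Pressureless, non-diffusing baryons obey (3.1) without the exponential. The total matter contrast obeys $-k^2\Phi=6\delta_m/\eta^2$. Write $\delta_m=\Theta(\xi)\,\delta_m^{\rm CDM}$, where $\delta_m^{\rm CDM}\propto\eta^2$. Since $\xi\propto\eta^5$, we find

$$
\Theta(\xi)=\int_0^16u(1-u)\Big[f_b+(1-f_b)e^{-\xi P(u)}\Big]\Theta(\xi u^5)\,du,\qquad\Theta(0)=1.\tag{3.3}
$$

---

**Statement 3.** Let $U_n$ have density $6u(1-u)$ on $[0,1]$. Let $\varepsilon_n$ equal 1 with probability $1-f_b$ and 0 otherwise, with all variables independent. The unique continuous solution of (3.3) is

$$
\Theta(\xi)=\mathbb E\,e^{-\xi Y},\qquad Y=\sum_{n\ge1}\varepsilon_nP(U_n)\prod_{j<n}U_j^5 .\tag{3.4}
$$

Moreover, $0\le Y\le1$, and with $\bar Y=\mathbb EY=\frac{13}{15}(1-f_b)$,

$$
e^{-\bar Y\xi}\ \le\ \Theta(\xi)\ \le\ 1-\bar Y\big(1-e^{-\xi}\big).\tag{3.5}
$$

---

Random series of this type are known as perpetuities [17]. For the proof, note that (3.3) reads $\Theta(\xi)=\mathbb E[e^{-\xi\varepsilon_1P(U_1)}\Theta(\xi U_1^5)]$. Iterating $n$ times gives

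$$
\Theta(\xi)=\mathbb E\Big[e^{-\xi Y_n}\,\Theta\Big(\xi\prod_{j\le n}U_j^5\Big)\Big],
$$

where $Y_n$ is the $n$-th partial sum of $Y$. The product tends to zero almost surely, so dominated convergence gives (3.4). Conversely, $Y=\varepsilon_1P(U_1)+U_1^5Y'$ with $Y'$ an independent copy of $Y$, so (3.4) solves (3.3).

The function $P$ decreases from 1 to 0, and $1-u^5-P(u)=5u^5(1-u)\ge0$. Thus $Y$ is bounded by a telescoping sum equal to 1. From $\mathbb EU^n=6/[(n+2)(n+3)]$ we get $\mathbb EP(U)=65/84$ and $\mathbb EU^5=3/28$, which fix $\bar Y$. The two bounds in (3.5) are the Jensen and chord inequalities for the convex function $e^{-\xi Y}$ on $[0,1]$.

With $\bar Y=0.73$, every mode with $\xi\ge1.16$ has lost at least half its amplitude. This gives a Lyman-$\alpha$ estimate. Iršič et al. [18] exclude thermal warm dark matter below 5.7 keV using data at $z=4.2$–$5$. Their transfer function for that mass falls to one half at $k=44.5\ \text{Mpc}^{-1}$. At this wavenumber and $z=5$, equation (3.2) gives $\xi=6.4\times10^7\,\Gamma/H_0$. Requiring $\Theta>1/2$ there yields

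$$
\Gamma\lesssim1.2\times10^{-6}\ \text{km/s/Mpc}.\tag{3.6}
$$

This is only an estimate. It matches two models whose suppression differs in shape and time dependence, and the limits below do not use it.

### 3.2 Limits from Segue 1

Simon et al. [19] find a mass $M_c=5.8^{+8.2}_{-3.1}\times10^5M_\odot$ within the half-light radius of Segue 1, almost all of it dark. The projected radius of 29 pc corresponds to a three-dimensional radius $r_0\simeq\frac43\times29$ pc, so $\rho_0\simeq2.4\,M_\odot\,\text{pc}^{-3}$. We select the dark matter bound to the galaxy inside $r_0$ and follow it from $z=200$.

We make two assumptions throughout.

1. **Velocity dispersion.** We take $\sigma_0^2=\frac23V^2$ with $V=20$ km/s, so $\sigma_0\simeq16$ km/s. Appendix B shows that this bounds the central dispersion of an isotropic equilibrium halo whose circular speed never exceeds $V$. It is more than four times the measured stellar dispersion of 3.7 km/s. The faintest satellites are inferred to have peak halo masses below $3.2\times10^8M_\odot$ [20], which corresponds to circular speeds of roughly 15–20 km/s. That inference is made within CDM, so we keep $V$ explicit.

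2. **Origin of the core.** The selected particles come from a region containing at most $M=10^{10}M_\odot$. Then $b=9.76$ and $\Lambda=12.6$.

Statement 2 now gives $\Gamma\le\Lambda V^2/(c^2t_{\rm eff})$, that is,

$$
\boxed{\ \Gamma\ \le\ 5.5\times10^{-6}\ \text{km/s/Mpc}\ \Big(\frac{V}{20\ \text{km/s}}\Big)^2\Big(\frac{10\ \text{Gyr}}{t_{\rm eff}}\Big)\Big(\frac{\Lambda}{12.6}\Big).}\tag{3.7}
$$

Some information about the history of the core is also needed. Any one of the following three conditions is enough.

**(A) No dilution.** Suppose $R\le\rho_0$ during the last 10 Gyr. Then $t_{\rm eff}\ge10$ Gyr.

**(B) Late collapse.** Suppose that, before a time $t_c$, $R$ is at most the dark matter density of a spherical top-hat collapsing at $t_c$. Nothing is assumed about later times.

The top-hat has $r/r_{\rm ta}=(1-\cos\theta)/2$ and $t/t_c=(\theta-\sin\theta)/2\pi$. Its dark matter density at turnaround is $\rho_{\rm ta}=3\pi(1-f_b)/(8Gt_c^2)$. Using $\int_0^{2\pi}(1-\cos\theta)^3d\theta=5\pi$, and dropping the negligible contribution from $z>200$, we find

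$$
t_{\rm eff}\ \ge\ \frac58\,t_c\Big(\frac{\rho_0}{\rho_{\rm ta}}\Big)^{2/3}=11.6\ \text{Gyr}\ \Big(\frac{17}{1+z_c}\Big)^{7/2}.\tag{3.8}
$$

A collapse redshift $z_c\le16$ therefore gives $t_{\rm eff}>10$ Gyr.

Statement 3 supports this condition, although it does not prove it. For any $\Gamma$ above the limit (3.7), the linear amplitude at $z=16$ is at least halved for $k\gtrsim80\ \text{Mpc}^{-1}$, corresponding to masses below about $10^7M_\odot$. Diffusion thus suppresses the early minihalos that could otherwise raise $R$.

**(C) No hot past.** Suppose $\sigma(t)\le\sigma_0$ during the last 10 Gyr, as expected if the progenitor never had a much deeper potential. Suppose also that $R\le3\bar\rho$ for $100\le z\le200$, when perturbations are still small. The density at later times is unrestricted.

Work in units of km/s, Gyr and $M_\odot\,\text{pc}^{-3}$, and assume $\Gamma\ge10^{-5}$ km/s/Mpc, so that $D\ge306$. The early interval contributes $\int R^{-2/3}dt\ge0.029$. By (2.4), $K\ge24$ at all $z\le100$. By (2.12), $K\le2550$ today.

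Now apply (2.5) to the last 10 Gyr. Its right side is at most

$$
\Big[\sqrt{\tfrac32\ln(2550/24)}+\sqrt{9.76}\Big]^2=33.3,
$$

while its left side is at least $3\times306\times10/267=34.4$. This is a contradiction, so $\Gamma<10^{-5}$ km/s/Mpc.

Table 1 collects the results.

| Input | Upper limit on $\Gamma$ (km/s/Mpc) |
|---|---|
| CMB, expansion and growth data [8], 68% | $1.5\times10^{-4}$ |
| Segue 1 with (C) | $1.0\times10^{-5}$ |
| Segue 1 with (A) or (B) | $5.5\times10^{-6}$ |
| Segue 1 with (B) and homologous collapse ($\Lambda\to e$) | $1.2\times10^{-6}$ |
| Lyman-$\alpha$ half-mode matching (estimate only) | $1.2\times10^{-6}$ |

*Table 1. Limits on the diffusion rate. The Segue 1 entries follow from the stated assumptions and are not statistical confidence limits.*

### 3.3 Discussion

ANP found that $\sigma_8$ is practically unaffected for $\Gamma<10^{-5}$ km/s/Mpc. Each of (A), (B) and (C) places $\Gamma$ in that range. As a check, extrapolate (3.5) to $z=0$, ignoring dark energy. At $k=0.2\,h/\text{Mpc}$, the limit (3.7) allows a suppression of about 0.3%, compared with the five percent shift in $S_8$ at their best fit.

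The limit depends weakly on the two masses. Raising $M$ to $10^{13}M_\odot$ changes it to $8.2\times10^{-6}$ km/s/Mpc, and raising $M$ to $10^{20}M_\odot$ changes it to $1.4\times10^{-5}$ km/s/Mpc. Lowering $M_c$ to the bottom of its error bar weakens it by less than a factor of two under (A) or (B).

We can also ask what the best fit (1.1) would require of Segue 1. One option is a present circular speed above 100 km/s, for a galaxy of a few hundred solar luminosities. Otherwise, with $V=20$ km/s and $M=10^{10}M_\odot$, all of the following must hold:

- By (3.8), the core material was denser at some stage than a top-hat collapsing at $z=44$.
- By (3.7), $R$ exceeded $130\rho_0$ during the last 10 Gyr, in the sense of the time average of $R^{-2/3}$.
- By (2.5) and the early-time bound in (C), its velocity dispersion exceeded about 75 km/s over the same period, in the sense of the time average of $\sigma^{-2}$.

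Statement 1 applies to each galaxy separately. Every other dense dwarf with a slow halo would need a similarly extreme history.

## 4 Conclusions and Future Directions

We have proved that covariant Brownian motion imposes an entropy floor on any selected group of particles, in any spacetime and at any degree of non-linearity. We have also obtained the exact linear transfer function in matter domination. Under the assumptions of section 3.2, Segue 1 lowers the limit on the diffusion rate by a factor of 15 to 28, and by more than 100 if its collapse was homologous. Under those assumptions, stochastic dark matter does not resolve the $S_8$ tension.

We have not derived the history of the core from the primordial spectrum. A simulation could do so by measuring the single function $R(t)$. A hydrodynamical Lyman-$\alpha$ analysis could likewise turn the estimate (3.6) into a confidence limit.

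Two variants of the model lie outside our limit. In the first, only part of the dark matter diffuses. In the second, the momentum changes through rare, large jumps, which Lorentz invariance also allows [1]. Both leave a cold component that can form dwarf galaxies, so they are the natural places to look for a covariant stochastic effect on $S_8$.

## Appendix A: Stam's Inequality on the Mass Shell

Geodesic balls minimize area at fixed volume in $\mathbb H_3$ [21]. At unit curvature radius, a ball has area $A=4\pi\sinh^2r$, and its volume $\mathcal V$ satisfies $d\mathcal V/dr=A$. Hence

$$
\frac{dA^{3/2}}{d\mathcal V}=6\sqrt\pi\,\cosh r\ \ge\ 6\sqrt\pi .
$$

Every regular domain in $\mathbb H_3$ therefore satisfies the Euclidean isoperimetric inequality $A^{3/2}\ge6\sqrt\pi\,\mathcal V$. By scaling, this holds for any curvature radius.

Let $p$ be a probability density on $\mathbb H_3$. Let $p^*$ be the radially decreasing function on $\mathbb R^3$ whose superlevel sets have the same volumes as those of $p$. The normalization and the integral $\int p\ln p$ are unchanged. The isoperimetric inequality and the co-area formula give the Pólya–Szegő inequality [21],

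$$
\int_{\mathbb H_3}|\nabla\sqrt p\,|^2\ \ge\ \int_{\mathbb R^3}|\nabla\sqrt{p^*}\,|^2 .
$$

The left side of (2.8) equals $4\int|\nabla\sqrt p\,|^2$. Thus (2.8) for $p^*$ implies (2.8) for $p$.

## Appendix B: Central Dispersion of an Equilibrium Halo

Consider a spherical, self-gravitating halo in equilibrium, with isotropic pressure $\Pi$ that vanishes at infinity. Let $\mathcal M(r)$ be the enclosed mass and $V_c^2=G\mathcal M/r$. Assume that the mean enclosed density is non-increasing, that $V_c$ rises inside $r_0$, and that $V_c\le V$ everywhere.

The diffusion term has zero first velocity moment, so the Jeans equation keeps its usual form, $\Pi'=-G\mathcal M\mathcal M'/(4\pi r^4)$. Integration by parts gives

$$
\Pi(r_0)=\frac1{2\pi G}\int_{r_0}^\infty\frac{V_c^4}{r^3}\,dr-\frac{V_c(r_0)^4}{8\pi Gr_0^2}.
$$

Set $\omega^2=4\pi G\rho_0/3$, so that $V_c(r_0)=\omega r_0$. For $r\ge r_0$ we have $V_c\le\min(\omega r,V)$, and the integral is at most $\omega^2V^2-\frac12\omega^4r_0^2$. Therefore

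$$
\frac{\Pi(r_0)}{\rho_0}\le\frac23V^2-\frac12V_c(r_0)^2 .
$$

Let $\bar\sigma^2$ be the mass-averaged one-dimensional dispersion inside $r_0$. Multiplying the Jeans equation by $4\pi r^3$ and integrating gives

$$
3M_c\bar\sigma^2=4\pi r_0^3\,\Pi(r_0)+\int_0^{r_0}V_c^2\,d\mathcal M\ \le\ 3M_c\frac{\Pi(r_0)}{\rho_0}+M_cV_c(r_0)^2 .
$$

Combining the last two inequalities, $\bar\sigma^2\le\frac23V^2-\frac16V_c(r_0)^2\le\frac23V^2$.
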